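# Sharp decay conditions for variational and maximal Hörmander multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ have a Hörmander calculus of order $\alpha$ on $L^p(\Omega;Y)$, where $Y$ is a UMD lattice. Deleaval and Kriegler bounded the $q$-variation of $t\mapsto m(tA)f$, $q>2$, when the dyadic pieces of $m$ are summable in a Sobolev norm of order above $\alpha+3/2$ or higher. We lower the order to any $c>\alpha+1/2$ and show that square summability suffices, also for $q=2$. For semigroups of regular contractions, $\ell^q$ summability suffices. We also find the exact decay conditions for the maximal function. These are new even for the Laplacian and settle a problem of Grafakos, Honzík and Seeger. All the decay conditions, and the number $1/2$, are best possible.

## 1. Introduction

### 1.1. Setting

Let $1<p<\infty$, let $\Omega,\Omega'$ be $\sigma$-finite measure spaces, and let $Y$ be a UMD Banach function space over $\Omega'$. We regard $X=L^p(\Omega;Y)$ as a space of functions on $\Omega\times\Omega'$. Let $A$ be $0$-sectorial on $X$, so that $X=N(A)\oplus\overline{R(A)}$. Symbols are functions on $(0,\infty)$, and we put $m(A)=0$ on $N(A)$. We use two hypotheses.

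**(M$_\alpha$)** The holomorphic calculus of $A$ extends to a bounded homomorphism on the Mihlin algebra $\mathcal M^\alpha=\{m: m(2^{(\cdot)})\in B^\alpha_{\infty,1}(\mathbb R)\}$, where $\alpha>0$ (see [CDMY]).

**(P)** $A=A_0\otimes I_Y$, where $A_0$ is $0$-sectorial on $L^p(\Omega)$ and each $e^{-tA_0}$ is a regular contraction, that is, it is dominated by a positive contraction.

The Hörmander $\mathcal H^\alpha_2$ calculus assumed in [DK1, DK2] implies (M$_\alpha$) with the same $\alpha$, because $\mathcal M^\alpha\hookrightarrow\mathcal H_2^\alpha$. Hypothesis (P) is the one in [DK2, Theorem 3.3(3)].

Fix $\phi\in C_c^\infty((1/2,4))$ equal to $1$ on $[1,2]$, and put
$$\omega_n(m)=\|\phi\, m(2^n\cdot)\|_{W^c_2(\mathbb R)},\qquad 
\|F\|_{V^q}=\sup_{t_0<t_1<\cdots}\Big(|F(t_0)|^q+\sum_k|F(t_k)-F(t_{k-1})|^q\Big)^{1/q}.$$
We write $\omega_1^*\ge\omega_2^*\ge\cdots$ for the decreasing rearrangement of a sequence $|\omega|$.

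### 1.2. Previous results

*Variation.* The main theorem of Deleaval and Kriegler [DK2, Theorems 1.3 and 3.3] assumes an $\mathcal H_2^\alpha$ calculus. It bounds the $q$-variation of $m(tA)f$ in $X$ when
$$q>2,\qquad \omega(m)\in\ell^1,\qquad c>\alpha+1+\max\Big(\frac12,\frac1{\operatorname{type}X}-\frac1{\operatorname{cotype}X}\Big).$$
They ask [DK2, §7] whether $\ell^1$ can be replaced by $\ell^2$, or by the condition $\sum_n\omega_n/(1+|n|)<\infty$.

Y. Chen [Ch] recently treated $\omega(m)\in\ell^2$ and $q>2$ for self-adjoint operators on scalar $L^p$ with generalized Gaussian bounds in doubling dimension $\nu$. The required smoothness is $c>\nu|1/p-1/2|+1/2$, and sparse bounds are also obtained.

*Maximal functions.* For abstract operators see [Wr, DK1]. For Fourier multipliers, Grafakos, Honzík and Seeger [GHS] proved that $\sup_t|m(tD)f|$ is bounded in $L^p$, given enough smoothness, if
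$$\omega_1^*<\infty\quad\text{and}\quad \big(2^{j/2}\omega^*_{2^{2^j}}\big)_{j\ge0}\in\ell^1. \tag{1.1}$$
This was extended to stratified groups in [Cho], and to operators with two-sided Gaussian bounds after a Doob transform in [CLWY]. The examples in [CGHS] show that one cannot go beyond $\ell^\infty$ in (1.1). Problem 3 of [GHS] asks whether $\ell^\infty$ is enough, that is, whether $\omega_l^*\lesssim(\log(l+2))^{-1/2}$ suffices.

### 1.3. Results

In the positive results, $t\mapsto m(tA)f$ has a version with almost everywhere continuous paths, and we use that version.

**Theorem A.** *Assume* (M$_\alpha$) *and let $c>\alpha+1/2$.*

1. *We have $\big\|\,\|t\mapsto m(tA)f\|_{V^2}\big\|_X\le C\|\omega(m)\|_{\ell^2}\|f\|_X$.*
2. *If* (P) *also holds, then for $2\le q<\infty$, with $C$ independent of $q$,*
$$\big\|\,\|t\mapsto m(tA)f\|_{V^q}\big\|_X\le C\sqrt q\,\|\omega(m)\|_{\ell^q}\|f\|_X .$$

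For the maximal function define
$$[\omega]=\Big(\sum_{l\ge1}\frac{(\omega_l^*)^2}{l}\Big)^{1/2},\qquad
\|\omega\|_*=\inf\Big\{[\omega']+\Lambda:\ \omega',\Lambda\ge0,\ \ \omega_n\le\omega_n'+\frac{\Lambda\,1_{n\ge0}}{\sqrt{\log(|n|+3)}}\Big\}.$$
The Lorentz norm $[\omega]$ is finite exactly when (1.1) holds with $\ell^2$ in place of $\ell^1$.

**Theorem B.**

1. *Assume* (M$_\alpha$) *and* (P)*, and let $c>\alpha+1/2$. Then*
$$\Big\|\sup_{t>0}|m(tA)f|\Big\|_X\le C\|\omega(m)\|_*\|f\|_X.$$
2. *Let $p_0=\min(p,2)$ and $s>d/p_0$. For a symbol $m$ on $\mathbb R^d\setminus\{0\}$, not necessarily radial, let $\omega_n$ be the norm of $\phi(|\xi|)m(2^n\xi)$ in the Bessel potential space $W^s_{p_0}(\mathbb R^d)$. Then*
$$\Big\|\sup_{t>0}|m(tD)f|\Big\|_p\le C\|\omega\|_*\|f\|_p.$$

Let $w_1\ge w_2\ge\cdots\ge0$. Call $m\in C^\infty(0,\infty)$ *$w$-dominated* if $\omega_n(m)\le C_c\,w_{|n|+1}$ for all $n$ and $c$.

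**Theorem C.** *In (1)–(4), let $A=\sqrt{-\Delta}$ on $L^p(\mathbb R^d)$.*

1. *If $w\notin\ell^q$, the $V^q$ estimate fails for some $w$-dominated $m$. If $q<2$, it fails for some $m\in C_c^\infty(0,\infty)$.*
2. *The maximal estimate holds for all $w$-dominated $m$ supported in $(0,1]$ if and only if $\sum_l w_l^2/l<\infty$.*
3. *It holds for all $w$-dominated $m$ supported in $[1,\infty)$ if and only if $\sup_l w_l\sqrt{\log l}<\infty$.*
4. *If $\|\sup_t|m(tA)f|\|_p\lesssim\|\omega(m)\|_{\ell^1}\|f\|_p$ for all $m$ and $f$, then $c\ge d(1/p-1/2)+1/2$.*
5. *If $w\notin\ell^2$, the maximal estimate fails on an $L^2$ space for some nonnegative self-adjoint $A$ and some $w$-dominated $m$.*

So, for the variation, the $\ell^2$ question of [DK2] has a positive answer. The other question has a negative answer: take $w_l=\log^{-2}(l+1)$ in (1). By (5), $\ell^2$ cannot be improved without a hypothesis such as (P).

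By (2), Problem 3 of [GHS] has a negative answer, and the correct space in (1.1) is $\ell^2$. By (3), the decay rate proposed there does suffice at high frequencies. The conditions at $0$ and at $\infty$ are therefore different. The necessity in (3) is essentially due to [CGHS].

The example behind (4) is classical. For $p\le2$ the operator $\sqrt{-\Delta}$ satisfies (M$_\alpha$) for all $\alpha>d(1/p-1/2)$ [CT], so the number $1/2$ in Theorems A and B(1) cannot be lowered. Letting $p\to1$ and $\alpha\to d/2$ gives the same conclusion under the stronger $\mathcal H_2^\alpha$ hypothesis. We do not decide the endpoint $c=\alpha+1/2$, and particular operators may need less smoothness when $p>2$.

The following consequence allows symbols that do not decay. It contains case (3) of [DK2, Theorem 3.3], which corresponds to $\beta_n=m(0)1_{n<0}$.

**Corollary D.** *Assume* (M$_\alpha$) *and* (P)*, and let $c>\alpha+1/2$ and $2<q<\infty$. Suppose there are numbers $\beta_n$ with*
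$$\sum_n|\beta_{n+1}-\beta_n|<\infty,\qquad \sum_n\|\phi\cdot(m(2^n\cdot)-\beta_n)\|_{W_2^c}^q<\infty .$$
*Then the $V^q$ estimate holds for $m$. In particular it holds for $(1-\lambda)_+^\gamma$ if $\gamma>\alpha$, and for $(1+\lambda)^{-\gamma}e^{i\lambda}$ if $\gamma>\alpha+1/2$.*

## 2. Quoted results

The space $X$ is reflexive and has the Fatou property. Below, $\varepsilon_n,\varepsilon'_k$ are independent random signs, $\mathsf M$ is the Hardy–Littlewood maximal operator, and $\langle k\rangle=1+|k|$.

**(F1)** Khintchine's inequality and the finite concavity of $X$ give (see [LT, §1.d])
$$\mathbb E\Big\|\sum_{n,k}\varepsilon_n\varepsilon_k'x_{n,k}\Big\|_X\approx\Big\|\Big(\sum_{n,k}|x_{n,k}|^2\Big)^{1/2}\Big\|_X .$$

**(F2)** (Bourgain, Rubio de Francia; see [RdF].) If $Z$ is a UMD Banach function space and $1<r<\infty$, then $\mathsf M$, acting in the real variable, is bounded on $L^r(\mathbb R;Z)$. This applies to $Z=Y'$ and $Z=Y(\ell^2)$.

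**(F3)** (Fendler [Fe]; see also [Xu].) Under (P), $e^{-tA_0}=\mathsf QU_t\mathsf J$ for $t\ge0$. Here $(U_t)$ is a strongly continuous group of regular contractions on some $L^p(\widetilde\Omega)$, and $\mathsf J,\mathsf Q$ are regular contractions. Regular contractions extend contractively to $L^p$ spaces with values in any Banach space.

**(F4)** [BCL] In $\ell^q$, $q\ge2$, one has $\frac12(\|x+y\|^2+\|x-y\|^2)\le\|x\|^2+(q-1)\|y\|^2$.

**(F5)** [LMX, HM] Under (P), $\|\,\|t\mapsto e^{-tA}f\|_{V^q}\|_X\le C_q\|f\|_X$ for $q>2$. This is used only for Corollary D.

## 3. From martingales to the semigroup

Let $\Gamma_n(x)=2^n(1-2^n|x|)_+$ and $h_n(x)=(\Gamma_{n+1}-\Gamma_n)(x-2^{-n})$. Then $h_n=2^nh_0(2^n\cdot)$ is supported in $[0,2^{1-n}]$. Put
$$\psi(\lambda)=\int_0^2h_0(x)e^{-\lambda x}dx=e^{-\lambda}\Big[\Big(\frac{\sinh(\lambda/4)}{\lambda/4}\Big)^2-\Big(\frac{\sinh(\lambda/2)}{\lambda/2}\Big)^2\Big].$$
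This function has no zero on $(0,\infty)$, and $|\psi(z)|\lesssim\min(|z|,|z|^{-1})$ for $|\arg z|\le\pi/4$. Write
$$\psi_n(A)=\psi(2^{-n}A)=\int_0^\infty h_n(x)e^{-xA}\,dx .$$

Fix $N\in\mathbb N$ and a finite set $J$. In this section and the next, $n$ ranges over $|n|\le N$. Operators act coordinatewise on $X^J$, and constants do not depend on $N$ or $J$.

**Lemma 3.1.** *Under* (M$_\alpha$)*, for $g_n\in X^J$,*
$$\Big\|\,\Big\|\sum_n\psi_n(A)g_n\Big\|_{\ell^2(J)}\Big\|_X\le C\Big\|\Big(\sum_n\|g_n\|_{\ell^2(J)}^2\Big)^{1/2}\Big\|_X.$$

*Proof.* The operators $T_\varepsilon=\sum_n\varepsilon_n\psi_n(A)$ are uniformly bounded, because their symbols are holomorphic and uniformly bounded on a sector. Apply (F1) to both sides of
$$\sum_j\varepsilon_j'\sum_n\psi_n(A)g_{n,j}=\mathbb E_\varepsilon\, T_\varepsilon\sum_{n,j}\varepsilon_n\varepsilon_j'g_{n,j}.\qquad\square$$

Under (P) we can use much more general norms. Let $E_n$ be subspaces of $\mathbb C^J$, each with its own norm, and let $E$ be $\mathbb C^J$ with some norm. Let $\mathcal F_n$ be generated by the dyadic intervals of length $2^{-n}$. A *dyadic difference* $d_n$ is an $E_n$-valued function on $\mathbb R$ that takes opposite constant values on the two halves of each such interval. Thus $\|d_n\|_{E_n}$ is $\mathcal F_n$-measurable.

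Call $((E_n),E)$ *$\tau$-admissible* if
$$\frac1{|Q|}\int_Q\Big\|\sum_{n=n_0}^Nd_n\Big\|_E\le\tau\Big(\frac1{|Q|}\int_Q\sum_{n=n_0}^N\|d_n\|_{E_n}^2\Big)^{1/2} \tag{3.1}$$
for all dyadic differences and all dyadic intervals $Q$ of length $2^{-n_0}$, $|n_0|\le N$. Iterating (F4) shows that $E_n=E=\ell^q(J)$ is $\sqrt{q-1}$-admissible.

**Proposition 3.2.** *Assume* (P)*, and let $((E_n),E)$ be $\tau$-admissible. If $g_n\in X^J$ takes values in $E_n$, then*
$$\Big\|\,\Big\|\sum_n\psi_n(A)g_n\Big\|_E\Big\|_X\le C_{p,Y}\,\tau\,\Big\|\Big(\sum_n\|g_n\|_{E_n}^2\Big)^{1/2}\Big\|_X .$$

For $Y=\mathbb C$ and $E_n=E$ this is close to Xu's Littlewood–Paley–Stein inequality [Xu], and we follow Xu in using (F3). For Theorem B it is essential that $E_n$ may differ from $E$ and depend on $n$.

*Proof.* **Step 1: a weighted inequality.** Let $d_n$ be dyadic differences and $S_n=(\sum_{k\le n}\|d_k\|^2_{E_k})^{1/2}$. We claim that for locally integrable $u\ge0$,
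$$\int\Big\|\sum_nd_n\Big\|_E\,u\le32\tau\int S_N\,\mathsf Mu. \tag{3.2}$$
It suffices to work on one dyadic interval of length $2^N$ on which $u$ has positive integral. Put $u_n=\mathbb E(u|\mathcal F_n)$ and $u_n^*=\max_{-N\le k\le n}u_k$. For $a,b\in\mathbb Z$ let
$$B_n^{a,b}=\{2^a<S_n\le2^{a+1},\ 2^b<u_n^*\le2^{b+1}\}\in\mathcal F_n,\qquad g^{a,b}=\sum_n1_{B_n^{a,b}}d_n .$$
Then $\sum_nd_n=\sum_{a,b}g^{a,b}$, and the square function of $g^{a,b}$ is at most $2^{a+1}$. Apply (3.1) on each $\mathcal F_n$-atom of $B_n^{a,b}\setminus\bigcup_{k<n}B_k^{a,b}$ and sum. This gives
$$\int\|g^{a,b}\|_E\le2^{a+1}\tau\,|\{S_N>2^a,\ u_N^*>2^b\}| .$$

Let $\rho$ be the first $n$ with $u_n^*>2^{b+1}$, or $N+1$ if there is none. Since $B_n^{a,b}\subset\{n<\rho\}$, the function $g^{a,b}$ is $\mathcal F_\rho$-measurable. Where it is nonzero we have $\rho>-N$, and so $u_\rho\le2u_{\rho-1}\le2^{b+2}$. Hence
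$$\int\|g^{a,b}\|_E\,u=\int\|g^{a,b}\|_E\,u_\rho\le2^{a+b+3}\tau\,|\{S_N>2^a,\ u_N^*>2^b\}|.$$
Summing over $a,b$ gives (3.2).

Now let $d_n$ also depend on a point of $\Omega'$. Apply (3.2) at each such point, with $u\in L^{p'}(\mathbb R;Y')$. Duality and (F2) yield
$$\Big\|\sum_nd_n\Big\|_{L^p(\mathbb R;Y(E))}\le C\tau\|S_N\|_{L^p(\mathbb R;Y)} . \tag{3.3}$$

**Step 2: averaging the grid.** Let $Z=Y((\bigoplus_nE_n)_{\ell^2})$ and $(G_n)\in L^p(\mathbb R;Z)$. Let $\mathbb E_n^y$ be the conditional expectation for the grid $\mathcal F_n$ translated by $y$. Its average over $y\in[0,2^N)$ is convolution with $\Gamma_n$. So $h_n*G_n$ is the average of
$$d_n^y=(\mathbb E_{n+1}^y-\mathbb E_n^y)[G_n(\cdot-2^{-n})].$$
These are dyadic differences for the translated grid, and $\|d_n^y\|_{E_n}\le C\,\mathsf M(\|G_n\|_{E_n})$. By (3.3) and (F2),
$$\Big\|\sum_nh_n*G_n\Big\|_{L^p(\mathbb R;Y(E))}\le C\tau\|(G_n)\|_{L^p(\mathbb R;Z)} . \tag{3.4}$$

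**Step 3: Coifman–Weiss transference.** By (F3), $\sum_n\psi_n(A)g_n=\mathsf Qz$, where $z=\sum_n\int h_n(t)U_t\mathsf Jg_n\,dt$. Let $L=2^{N+1}$, $T>0$, and $G_n(x)=1_{[-L,T]}(x)U_{-x}\mathsf Jg_n$. For $0\le x\le T$ we have $\sum_nh_n*G_n(x)=U_{-x}z$. Apply (3.4) at each point of $\widetilde\Omega$ and integrate:
$$T\|z\|^p_{L^p(\widetilde\Omega;Y(E))}=\int_0^T\|U_{-x}z\|^p\,dx\le(C\tau)^p(T+L)\|(g_n)\|_{L^p(\Omega;Z)}^p .$$
Divide by $T$ and let $T\to\infty$. $\square$

## 4. A martingale inequality for the maximum

We follow the conditional distribution of the coordinate where the maximum is attained. The same device, with the Shannon entropy as potential, appears in the analysis of Thompson sampling [RV]. Here the potential is adapted to the decay of the symbol.

**Lemma 4.1.** *For $|n|\le N$ and $j\in J$, let $v_{n,j}:(0,1]\to[0,\infty)$ be nondecreasing, and either strictly positive or identically zero. Assume the following.*

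(a) *The quantity $\Theta_{n,j}(x)=\int_0^xv_{n,j}(y)\,dy/y$ is at most $1$ and is nondecreasing in $n$.*

(b) *If $z\in E_n$, then $z_j=0$ whenever $v_{n,j}\equiv0$, and*
$$\sum_j|z_j|^2\frac{\pi_j}{v_{n,j}(\pi_j)}\le\kappa^2\|z\|_{E_n}^2\qquad\text{whenever }\pi_j\ge0,\ \sum_j\pi_j\le1 .$$
*Terms with $\pi_j=0$ or $v_{n,j}\equiv0$ are omitted.*

*Then $((E_n),\ell^\infty(J))$ is $8\kappa$-admissible.*

*Proof.* Work on $Q$ with normalized measure, and let $g=\sum_{n=n_0}^Nd_n$. For $\iota=(j,\zeta)$ with $j\in J$ and $\zeta^4=1$, put $z[\iota]=\operatorname{Re}(\zeta z_j)$. Then $\|z\|_\infty\le\sqrt2\max_\iota z[\iota]$.

Let $I$ be an $\mathcal F_{N+1}$-measurable index maximizing $g[\iota]$. Put $\pi_n(\iota)=\mathbb P(I=\iota\,|\,\mathcal F_n)$ and $\delta_n=\pi_{n+1}-\pi_n$. Since $d_n$ is $\mathcal F_{n+1}$-measurable and $\mathbb E(d_n|\mathcal F_n)=0$,
$$\mathbb E\,g[I]=\mathbb E\sum_{n,\iota}d_n[\iota]\,\delta_n(\iota). \tag{4.1}$$

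Let $\Psi_{n,j}(x)=\int_0^x\Theta_{n,j}$, so that $0\le\Psi_{n,j}(x)\le x$. On an atom of $\mathcal F_n$ where $\pi_n(\iota)=x$, the variable $\pi_{n+1}(\iota)$ takes values $x\pm\delta\in[0,1]$ with equal probability, where $0\le\delta\le x$. For $x>0$, dropping the indices,
$$\frac{\Psi(x+\delta)+\Psi(x-\delta)}2-\Psi(x)\ge\frac12\int_0^\delta(\delta-y)\frac{v(x+y)}{x+y}\,dy\ge\frac{\delta^2v(x)}{8x}.$$
Take expectations and sum over $n$ and $\iota$. Since $\Psi_{n,j}\le\Psi_{n+1,j}$, telescoping gives
$$\mathbb E\sum_{n,\iota}\delta_n(\iota)^2\,\frac{v_{n,j}(\pi_n(\iota))}{\pi_n(\iota)}\le8\,\mathbb E\sum_\iota\Psi_{N,j}(\pi_{N+1}(\iota))\le8 .$$

The omitted terms vanish in (4.1). Apply Cauchy–Schwarz to (4.1), and use (b) for each of the four values of $\zeta$. We obtain $\mathbb E\,g[I]\le\sqrt{32}\,\kappa\,(\mathbb E\sum_n\|d_n\|_{E_n}^2)^{1/2}$, which gives the lemma. $\square$

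**Proposition 4.2.** *Assume* (P)*. Let $R\in\mathbb N$ and $J\subset R^{-1}\mathbb Z$. Suppose that $g_n\in X^J$ and $G_n\in X$ satisfy $|g_n(\theta)|\le\omega_{n+\lfloor\theta\rfloor}G_n$ for $\theta\in J$. Then*
$$\Big\|\max_{\theta\in J}\Big|\sum_n\psi_n(A)g_n(\theta)\Big|\Big\|_X\le C(2+\log R)^{1/2}\|\omega\|_*\Big\|\Big(\sum_nG_n^2\Big)^{1/2}\Big\|_X .$$

*Proof.* Split each $g_n(\theta)$ in proportion to the two terms in the definition of $\|\omega\|_*$. This reduces the proof to two cases. In each we apply Lemma 4.1 and Proposition 3.2.

*Case 1: $0<[\omega]<\infty$.* Put $w_l=\omega^*_{\lceil l/R\rceil}$ and $W^2=\sum_lw_l^2/l$. Summing over blocks of length $R$ gives $W^2\le(2+\log R)[\omega]^2$.

Let $E_n$ be $\mathbb C^J$ with unit ball the convex hull of $\{z:z_l^*\le w_l\text{ for all }l\}$. Then $\|g_n\|_{E_n}\le G_n$. For all $n,j$ take
$$v(x)=\frac{w^2_{\lceil x^{-1/4}\rceil}+w_1^2x^{1/2}}{8W^2}.$$
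This function is positive and nondecreasing. It satisfies (a) because
$$8W^2\int_0^1v(x)\frac{dx}x=4\sum_{l\ge2}w_l^2\log\frac l{l-1}+2w_1^2\le8W^2.$$

If $x\ge l^{-4}$, then $8W^2v(x)\ge w_l^2$. If $x<l^{-4}$, we use $8W^2v(x)\ge w_l^2x^{1/2}$. In both cases
$$w_l^2\,x/v(x)\le8W^2(x+l^{-2}).$$
So the sum in (b) is at most $24W^2$ when $z^*\le w$. By convexity the same holds on the whole unit ball. Thus (b) holds with $\kappa^2=24W^2$.

*Case 2: $\omega_l=(\log(l+3))^{-1/2}$ for $l\ge0$, and $\omega_l=0$ for $l<0$.* Write $l=n+\lfloor\theta\rfloor$. Let $E_n$ consist of the vectors supported where $l\ge0$, with norm $\max_\theta|z_\theta|/\omega_l$. Again $\|g_n\|_{E_n}\le G_n$. Put $v_{n,\theta}=0$ if $l<0$, and otherwise
$$v_{n,\theta}(x)=\epsilon_lx^{\epsilon_l},\qquad\epsilon_l=1/\log(R(l+3))\in(0,1).$$
For $l\ge0$ we have $\Theta_{n,\theta}(x)=x^{\epsilon_l}$, which increases with $n$. So (a) holds.

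Next, $\omega_l^2\le(1+\log R)\epsilon_l$. Also $x^{1-\epsilon}\le e^2(x+e^{-2/\epsilon})$, as one sees by comparing $x$ with $e^{-2/\epsilon}$. Each $l$ arises from at most $R$ values of $\theta$. On the unit ball, the sum in (b) is therefore at most
$$e^2(1+\log R)\Big(1+\sum_{l\ge0}\frac R{R^2(l+3)^2}\Big)\le2e^2(1+\log R).\qquad\square$$

## 5. Proofs of Theorems A and B and Corollary D

### 5.1. A square function

For a function $\sigma$ on $\mathbb R$, write $\sigma(B)=(\sigma\circ\log_2)(A)$. Choose $\eta\in C_c^\infty((-1,1))$ with $\sum_n\eta(s-n)=1$, and put $\chi(s)=\eta(s)/\psi(2^s)$. For $f\in X$ and $n,k\in\mathbb Z$ define
$$u_{n,k}=\big[\chi(\cdot-n)e^{ik(\cdot-n)}\big](B)f .$$

**Lemma 5.1.** *Assume* (M$_\alpha$) *and let $\alpha'>\alpha$. For all numbers $\nu_k\ge0$,*
$$\Big\|\Big(\sum_{n,k}\nu_k|u_{n,k}|^2\Big)^{1/2}\Big\|_X\le C\Big(\sum_k\nu_k\langle k\rangle^{2\alpha'}\Big)^{1/2}\|f\|_X .$$

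*Proof.* As in [CDMY, Wr], we use random signs to turn a square function into a single multiplier. Restrict to finitely many $n$ and to a block $R\le\langle k\rangle<2R$. Put
$$P(y)=\sum_k\varepsilon_k'\sqrt{\nu_k}\,e^{iky},\qquad\sigma(s)=\sum_n\varepsilon_n\chi(s-n)P(s-n).$$
Bernstein's inequality gives $\|\sigma\|_{C^K}\le C_KR^K\|P\|_\infty$ for every integer $K\ge0$. By interpolation, $\|\sigma\|_{B^\alpha_{\infty,1}}\lesssim R^\alpha\|P\|_\infty$. For $2\le\rho<\infty$, the inequalities of Nikolskii and Khintchine give
$$\mathbb E\|P\|_\infty\lesssim R^{1/\rho}\,\mathbb E\|P\|_{L^\rho(0,2\pi)}\lesssim_\rho R^{1/\rho}\Big(\sum_k\nu_k\Big)^{1/2}.$$

By (F1), the square function of the block has norm at most
$$C\,\mathbb E\|\sigma(B)f\|_X\lesssim R^{\alpha+1/\rho-\alpha'}\Big(\sum_k\nu_k\langle k\rangle^{2\alpha'}\Big)^{1/2}\|f\|_X.$$
Take $1/\rho<\alpha'-\alpha$, sum over $R=1,2,4,\dots$, and use the Fatou property. $\square$

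### 5.2. Chaining

Let $F$ be a scalar function on the dyadic rationals. Put $\Delta_0F(\theta)=F(\theta)$ for $\theta\in\mathbb Z$. For $r\ge1$ put $\Delta_rF(\theta)=F(\theta+2^{-r})-F(\theta)$ for $\theta\in2^{-r}\mathbb Z$. We use the standard Rademacher–Menshov bound
$$\|F\|_{V^q}\le3\sum_{r\ge0}\|\Delta_rF\|_{\ell^q},\qquad\sup|F|\le\sum_{r\ge0}\|\Delta_rF\|_{\ell^\infty}. \tag{5.1}$$

The second inequality follows from the binary expansion of $\theta$. For the first, split each interval of a partition into at most one interval with integer endpoints and at most two dyadic intervals of each length $2^{-r}$, $r\ge1$. Then apply Minkowski's inequality. The same splitting shows that $F$ is uniformly continuous if either right-hand side is finite.

### 5.3. Pointwise estimates

Choose $\alpha'>\alpha$ and $0<\delta<1/2$ with $c\ge\alpha'+\frac12+2\delta$. Let $\mu(s)=m(2^s)$ and $\widetilde\omega_l=\max_{|j|\le3}\omega_{l+j}(m)$. Directly from the definitions,
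$$\|\widetilde\omega\|_{\ell^q}\le7\|\omega(m)\|_{\ell^q},\qquad\|\widetilde\omega\|_*\le C\|\omega(m)\|_*.$$
Since $\omega(m)$ is bounded, the Sobolev embedding gives $\mu\in B^\alpha_{\infty,1}$.

Multiply $\mu(l+\cdot)$ by a fixed cutoff supported in $(-3,3)$ and equal to $1$ on $[-2,2]$. Expanding on $[-\pi,\pi]$ gives
$$\mu(l+y)=\sum_ka_{l,k}e^{iky}\quad(|y|\le2),\qquad\sum_k\langle k\rangle^{2c}|a_{l,k}|^2\le C\widetilde\omega_l^2 . \tag{5.2}$$

Put $F(\theta)=m(2^\theta A)f$ and $g_n(\theta)=[\mu(\theta+\cdot)\chi(\cdot-n)](B)f$. Then $\psi_n(A)g_n(\theta)=\eta(B-n)F(\theta)$. The sums $\sum_{|n|\le N}\eta(B-n)$ are uniformly bounded. They tend to the identity on the range of $A(1+A)^{-2}$, which is dense in $\overline{R(A)}$. Hence
$$F(\theta)=\lim_{N\to\infty}\sum_{|n|\le N}\psi_n(A)g_n(\theta)\quad\text{in }X. \tag{5.3}$$

For $j\in\mathbb Z$ and $0\le\vartheta\le1$, (5.2) gives
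$$g_n(j+\vartheta)=\sum_ka_{j+n,k}\,e^{ik\vartheta}u_{n,k}.$$
Since $\|u_{n,k}\|_X\lesssim\langle k\rangle^\alpha\|f\|_X$, this series converges absolutely in $X$ and almost everywhere.

Let $G_n^2=\sum_k\langle k\rangle^{2\delta-2c}|u_{n,k}|^2$. Lemma 5.1 gives
$$\Big\|\Big(\sum_nG_n^2\Big)^{1/2}\Big\|_X\le C\|f\|_X. \tag{5.4}$$
The bound $|e^{ik2^{-r}}-1|\le2(|k|2^{-r})^\delta$, together with Cauchy–Schwarz and (5.2), gives
$$|\Delta_rg_n(\theta)|\le C2^{-r\delta}\,\widetilde\omega_{n+\lfloor\theta\rfloor}\,G_n\qquad(r\ge0). \tag{5.5}$$
We also have
$$\sum_{\theta\in2^{-r}\mathbb Z\cap[j,j+1)}|\Delta_rg_n(\theta)|^2\le C2^{-2r\delta}\sum_k\langle k\rangle^{1+2\delta}|a_{j+n,k}|^2|u_{n,k}|^2 . \tag{5.6}$$
For $r=0$ this is Cauchy–Schwarz. For $r\ge1$, apply the fractional Morrey inequality
$$(\operatorname{osc}_IP)^2\le C|I|^{2\delta}\iint_{I\times I}\frac{|P(x)-P(y)|^2}{|x-y|^{2+2\delta}}\,dx\,dy$$
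to $P=g_n(j+\cdot)$ on each dyadic $I\subset[0,1]$ of length $2^{-r}$. Then sum over $I$ and use Parseval's identity.

### 5.4. Proof of Theorem A

Normalize so that $\|\widetilde\omega\|_{\ell^q}=1$, and define
$$\nu_k=\langle k\rangle^{1+2\delta}\sum_l\widetilde\omega_l^{\,q-2}|a_{l,k}|^2,\qquad H_n^2=\sum_k\nu_k|u_{n,k}|^2 .$$
By (5.2), $\sum_k\nu_k\langle k\rangle^{2\alpha'}\le C\sum_l\widetilde\omega_l^{\,q}=C$. So Lemma 5.1 shows that $(H_n)$ also satisfies (5.4).

In $|\Delta_rg_n(\theta)|^q$, estimate the power $q-2$ by (5.5) and sum the remaining square by (5.6). This gives
$$\|\Delta_rg_n\|_{\ell^q}\le C2^{-r\delta}G_n^{1-2/q}H_n^{2/q}\le C2^{-r\delta}(G_n+H_n),$$
with $C$ independent of $q$.

Take a finite set $J\subset2^{-r}\mathbb Z$. For part (1) apply Lemma 3.1. For part (2) apply Proposition 3.2 with $E_n=E=\ell^q(J)$. Let $N\to\infty$ using (5.3), and then let $J$ increase using the Fatou property. We obtain
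$$\big\|\,\|\Delta_rF\|_{\ell^q}\big\|_X\le C\sqrt q\,2^{-r\delta}\|f\|_X .$$

By (5.1), the asserted estimate holds on the dyadic rationals, and almost every path is uniformly continuous there. The continuous extension has the same variation. It is a version of $F$, because translation is continuous in $B^\alpha_{\infty,1}$ and so $F:\mathbb R\to X$ is continuous. $\square$

### 5.5. Proof of Theorem B

(1) Use (5.3)–(5.5) and Proposition 4.2 with $R=2^r$. They give
$$\big\|\,\|\Delta_rF\|_{\ell^\infty}\big\|_X\le C(2+r)^{1/2}2^{-r\delta}\|\widetilde\omega\|_*\|f\|_X .$$
Sum over $r$ using (5.1), and pass to the continuous version as above.

(2) The operator $A=|D|$ satisfies (P). By density assume $\widehat f\in C_c^\infty(\mathbb R^d\setminus\{0\})$. Put
$$M_\theta(\xi)=m(2^\theta\xi)\chi(\log_2|\xi|),\qquad g_n(\theta)=M_{\theta+n}(2^{-n}D)f.$$
Then (5.3) holds for $F(\theta)=m(2^\theta D)f$. It remains to find $G_n$ satisfying (5.4) and (5.5).

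Choose $1<\rho<p_0$ and $0<\delta<1$ with $s-\delta>d/\rho$. For $\theta\in[l,l+1]$, both $\|M_\theta\|_{W^s_{p_0}}$ and $\|\partial_\theta M_\theta\|_{W^{s-1}_{p_0}}$ are $O(\widetilde\omega_l)$. By interpolation,
$$\|M_\theta-M_{\theta'}\|_{W^{s-\delta}_{p_0}}\lesssim|\theta-\theta'|^\delta\,\widetilde\omega_l\qquad(\theta,\theta'\in[l,l+1]).$$
For $M$ supported in $\{1/2\le|\xi|\le2\}$, the Hausdorff–Young and Hölder inequalities give
$$|M(2^{-n}D)g|\lesssim\|M\|_{W^{s-\delta}_{p_0}}(\mathsf M|g|^\rho)^{1/\rho};$$
see [GHS, Lemma 3.3 and Sublemma 4.3].

Let $f_n$ be a smooth Littlewood–Paley piece of $f$ with $\widehat{f_n}=\widehat f$ on $\{2^{n-1}\le|\xi|\le2^{n+1}\}$. Then (5.5) holds with $G_n=(\mathsf M|f_n|^\rho)^{1/\rho}$. Since $\rho<\min(p,2)$, (5.4) follows from the Fefferman–Stein and Littlewood–Paley inequalities. $\square$

### 5.6. Proof of Corollary D

Let $\beta_\infty=\lim_{n\to+\infty}\beta_n$ and
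$$m_1(\lambda)=\beta_\infty+\sum_k(\beta_k-\beta_{k+1})e^{-2^{-k}\lambda}.$$
By (F5) and the dilation invariance of $V^q$, the estimate holds for $m_1$. Moreover,
$$m_1(2^n\lambda)-\beta_n=\sum_k(\beta_k-\beta_{k+1})\big(e^{-2^{n-k}\lambda}-1_{k\ge n}\big).$$
After multiplication by $\phi$, the last bracket has $W_2^c$ norm $O(2^{-|n-k|})$. Hence $\omega(m-m_1)\in\ell^q$, and Theorem A applies to $m-m_1$.

For the two examples take $\beta_n=1_{n<0}$, with $c<\gamma+1/2$ in the first and $c<\gamma$ in the second. $\square$

## 6. Proof of Theorem C

The sufficiency in (2) and (3) follows from Theorem B. It remains to construct the examples.

### 6.1. Reduction to sequences

Fix $\Phi\in C_c^\infty((1/4,4))$ equal to $1$ on $[1/2,2]$. For $b\in\ell^\infty(\mathbb Z)$ put $m_b(\lambda)=\sum_ub(u)\Phi(16^u\lambda)$. Positive $u$ correspond to $\lambda<1$, and negative $u$ to $\lambda>1$. Since $\omega_n(m_b)\le C_c\max_{|n+4u|\le3}|b(u)|$, the symbol $m_b$ is $w$-dominated if
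$$b(0)=0,\qquad|b(u)|\le Cw_{8|u|}\quad(u\ne0). \tag{6.1}$$

Let $P=\sum_{k\ge1}P_k$ be a finite sum of trigonometric polynomials on $\mathbb T=\mathbb R/\mathbb Z$, where the frequencies of $P_k$ have modulus in $[\frac3416^k,\frac5416^k]$. Let $f(x)=P(x_1/2\pi)\Xi(\epsilon x)$ with $0\ne\widehat\Xi\in C_c^\infty(\mathbb R^d)$. For small $\epsilon$ and all $T\in\mathbb Z$,
$$m_b(16^{-T}A)f(x)=\Xi(\epsilon x)\sum_kb(T-k)P_k(x_1/2\pi).$$
Let $\mathcal N(b)$ be the norm on $L^p(\mathbb R^d)$ of $f\mapsto\sup_{T\in\mathbb Z}|m_b(16^{-T}A)f|$. Letting $\epsilon\to0$ gives
$$\Big\|\sup_T\Big|\sum_kb(T-k)P_k\Big|\Big\|_{L^p(\mathbb T)}\le\mathcal N(b)\|P\|_{L^p(\mathbb T)} . \tag{6.2}$$
The analogous statement holds for $V^q$.

### 6.2. Proof of (1)

Take $P=e^{2\pi i16x}$, and let $b(u)=(-1)^uw_{8u}$ for $u\ge1$ and $b(u)=0$ otherwise. If $w\notin\ell^q$, then $b$ has infinite $q$-variation, so the estimate fails.

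For $q<2$ take $b=1_{\{0\}}$ and $P=\sum_{k=1}^Ne^{2\pi i16^{2k}x}$. The variation is at least $N^{1/q}$, while $\|P\|_p\lesssim N^{1/2}$.

### 6.3. The main construction

A single stage of the construction lists all sign patterns, as in [CGHS]. The new feature is that the frequencies at each stage are chosen according to the signs seen at earlier stages. One dilation then aligns the signs of all stages at once.

**The symbol.** For $s\ge1$ define
$$n_s=2^s,\qquad L_1=1,\qquad D_s=n_s2^{n_s}L_s,\qquad L_{s+1}=4D_s .$$
Then $\log_2D_s\le\sum_{j\le s}(2+j+2^j)\le6\cdot2^s$, so
$$16D_s\le N_s:=2^{8\cdot2^s}.$$
Let $\sigma_s(r,\cdot)$, $0\le r<2^{n_s}$, list all maps from $\{0,\dots,n_s-1\}$ to $\{\pm1\}$. Given numbers $\gamma_s\in[0,1]$, put
$$b(u)=\gamma_s\sigma_s(r,j)\quad\text{for }u\in D_s+(rn_s+j)L_s+[0,L_s).$$
For fixed $s$ these intervals partition $[D_s,2D_s)$. Put $b=0$ elsewhere. We claim that for every $K$,
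$$\frac2\pi\Sigma_K-C\le C_p\,\mathcal N(b)\,\Sigma_K^{1/2},\qquad\text{where }\Sigma_K=\sum_{s\le K}n_s\gamma_s^2 . \tag{6.3}$$

**The frequencies.** For almost every $x\in\mathbb T$, set $T_K=2D_K$. For $s=K,K-1,\dots,1$ define successively:

- $k_{s,j}=T_s-D_s-jL_s$, for $0\le j<n_s$;
- $r_s$ as the index with $\sigma_s(r_s,j)=\operatorname{sgn}\sin(2\pi16^{k_{s,j}}x)$ for all $j$;
- $T_{s-1}=T_s+r_sn_sL_s$.

All $k_{s,j}$ are positive integers, and
$$T_0-k_{s,j}=D_s+(r_sn_s+j)L_s+\sum_{s'<s}r_{s'}n_{s'}L_{s'}.$$
The last sum is at most $\sum_{s'<s}D_{s'}<L_s$. Therefore
$$b(T_0-k_{s,j})=\gamma_s\operatorname{sgn}\sin(2\pi16^{k_{s,j}}x). \tag{6.4}$$
For $s'>s$ we also have
$$k_{s',j'}\le T_s-D_{s+1}\le T_s-4D_s<k_{s,j}-2D_s. \tag{6.5}$$
In particular, the numbers $k_{s,j}(x)$ are distinct.

Let $E_{s,k}$ be the set of $x$ such that $k=k_{s,j}(x)$ for some $j$. Then $\sum_k1_{E_{s,k}}=n_s$. For $s=K$, each of these sets is empty or all of $\mathbb T$.

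For $s<K$, the set $E_{s,k}$ is a union of events that prescribe $r_K,\dots,r_{s+1}$. By (6.5), each such event prescribes signs of $\sin(2\pi16^{k'}x)$ only for $k'<k-2D_s$. So $E_{s,k}$ is a union of dyadic intervals of length $16^{2D_s-k}$. In all cases it follows that
$$\int_{E_{s,k}}|\sin(2\pi16^kx)|\,dx=\frac2\pi|E_{s,k}| \tag{6.6}$$
and
$$\|1_{E_{s,k}}(\cdot-y)-1_{E_{s,k}}\|_1\le2|E_{s,k}|\min(1,16^{k-2D_s}|y|)\le2|E_{s,k}|\,16^{-D_s}(16^k|y|)^{1/2}. \tag{6.7}$$

**The test function.** Let $\mathsf K_k$ be the Fejér kernel of degree $16^k/4$. Put
$$v_k=\sum_{s\le K}\gamma_s1_{E_{s,k}},\qquad P_k(x)=(\mathsf K_k*v_k)(x)\sin(2\pi16^kx).$$
Only finitely many $P_k$ are nonzero, and their frequencies are as required in (6.2). We have $\sum_kv_k^2=\Sigma_K$ almost everywhere, and $\mathsf K_k*v_k\lesssim\mathsf Mv_k$. The Littlewood–Paley and Fefferman–Stein inequalities give $\|P\|_p\le C_p\Sigma_K^{1/2}$.

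Since $\mathsf K_k(y)\lesssim16^k(1+16^k|y|)^{-2}$ for $|y|\le1/2$, (6.7) gives
$$\sum_k\|\mathsf K_k*v_k-v_k\|_1\le C\sum_sn_s16^{-D_s}\le C.$$
Now take $T=T_0(x)$ in the supremum in (6.2). By (6.4) and (6.6), the integral of that supremum is at least
$$\sum_{s,k}\gamma_s^2\int_{E_{s,k}}|\sin(2\pi16^kx)|\,dx-C=\frac2\pi\Sigma_K-C.$$
This proves (6.3).

### 6.4. Necessity in (2) and (3)

We may assume $w_1\le1$.

For (2), take $\gamma_s=w_{N_s}$. Then (6.1) holds, and $m_b$ is supported in $(0,1]$. Moreover,
$$\sum_{N_s<l\le N_{s+1}}\frac{w_l^2}{l}\le(8\log2)\,n_s\gamma_s^2.$$
If $\sum_lw_l^2/l=\infty$, then $\Sigma_K\to\infty$, and (6.3) forces $\mathcal N(b)=\infty$.

For (3), take $\gamma_s=1_{s=K}$. By (6.3), $\mathcal N(b)\gtrsim2^{K/2}$ for large $K$. Translating $b$ does not change $\mathcal N(b)$. Translate it to $[-2D_K,-D_K)$ and multiply it by $w_{N_K}$. The resulting sequence satisfies (6.1) with $C=1$ and has $\mathcal N\gtrsim2^{K/2}w_{N_K}$. These numbers are unbounded if $\sup_lw_l\sqrt{\log l}=\infty$.

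The sequences supported in $\{u<0\}$ and satisfying (6.1) form a Banach space, normed by the least $C$. On this space $\mathcal N$ is a supremum of continuous seminorms, obtained by restricting $T$ to finite sets. The uniform boundedness principle gives one $b$ with $\mathcal N(b)=\infty$.

### 6.5. Proof of (4)

Let $m(\lambda)=e^{-iR\lambda}\Phi(\lambda)$, so that $\|\omega(m)\|_{\ell^1}\lesssim R^c$. Let $\widehat f\ge0$ be radial, smooth, nonzero, and supported in $\{1/2<|\xi|<1\}$. The Fourier transform of surface measure on the unit sphere equals
$$|y|^{-(d-1)/2}\big(c_+e^{i|y|}+c_-e^{-i|y|}+O(|y|^{-1})\big),\qquad c_\pm\ne0.$$
For $R\le|x|\le2R$ take $t=|x|/R$ and use polar coordinates. The oscillation of the $c_+$ term cancels, and the other terms are of lower order. So $|m(tA)f(x)|\gtrsim R^{-(d-1)/2}$ for large $R$. Hence $R^{d/p-(d-1)/2}\lesssim R^c$, which proves (4).

### 6.6. Proof of (5)

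For each $N$, Khintchine's inequality gives signs such that the sequence $b_N(u)=\pm w_{8u}$, supported on $1\le u\le N$, satisfies $\|\widehat{b_N}\|_{L^1(\mathbb T)}\gtrsim\|b_N\|_{\ell^2}$. Choose $e\in\ell^2(\mathbb Z)$ with $|\widehat e|=1$ and $\sum_ub_N(u)e(u)=\|\widehat{b_N}\|_1$.

The translates $e_k=e(\cdot-k)$ form an orthonormal basis of $\ell^2(\mathbb Z)$. Define a self-adjoint operator by $A_Ne_k=16^ke_k$, and let $f=\sum_{k=1}^{2N}e_k$. For integers $N<x\le2N$,
$$\big(m_{b_N}(16^{-x}A_N)f\big)(x)=\sum_{k=1}^{2N}b_N(x-k)e(x-k)=\|\widehat{b_N}\|_1 .$$
Since $\|f\|_2=\sqrt{2N}$, the maximal operator has norm $\gtrsim\|b_N\|_2$. This tends to infinity if $w\notin\ell^2$.

Let $A=\bigoplus_NA_N$ on $\ell^2(\mathbb N\times\mathbb Z)$. The uniform boundedness argument of §6.4 gives one $b$ satisfying (6.1) whose maximal operator is unbounded. $\square$
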